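# Minimax risks for sparse regressions: a short proof of the ultra-high dimensional elbow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Gaussian linear regression with $n$ observations, $p$ covariates and a $k$-sparse coefficient vector. Verzelen proved that two minimax quantities grow exponentially in $k\log(ep/k)/n$ once this ratio is large: the prediction risk in Gaussian design, and the separation distance of tests under unknown variance. We give a short, self-contained proof of this result, for the same procedures and over the same range of parameters. All the lower bounds come from one second moment, bounded by a single convexity inequality. The upper bounds come from one moment of a Beta variable. The proof does not separate the high-dimensional and ultra-high dimensional regimes, and it uses no deviation inequality for binomial variables or Wishart matrices.

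## 1. Introduction

### 1.1. Linear regression and statistical problems

The data are a design matrix $\mathbf X\in\mathbb R^{n\times p}$ and a response
$$\mathbf Y=\mathbf X\theta_0+\epsilon,\qquad \epsilon\sim\mathcal N(0,\sigma^2I_n).$$
The design is either *fixed* or *Gaussian*. In the second case its rows are independent $\mathcal N(0,\Sigma)$ vectors, independent of $\epsilon$. We study two problems.

$(\mathbf P_1)$ **Testing** the hypothesis $\theta_0=0$.

$(\mathbf P_2)$ **Prediction**, that is, estimating the regression function.

### 1.2. Sparsity and ultra-high dimensionality

Let $\Theta[k,p]$ be the set of vectors of $\mathbb R^p$ with at most $k$ non-zero coordinates, and put
$$h_k=k\log(ep/k).$$
When $h_k\ll n$, the usual rate over $\Theta[k,p]$ is $h_k/n$. The main result of Verzelen [17] is that this rate has an elbow: in the *ultra-high dimensional* setting $h_k\gg n$, it becomes exponential in $h_k/n$. The result is stated there as Theorem 4.3 for testing, and as Proposition 5.1 and Theorem 5.2 for prediction.

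### 1.3. Our contribution and related work

We prove these three statements in full, including adaptation to $k$ and $\sigma$. A few more lines give the known-variance and fixed-design testing results of [17] (Theorems 4.1 and 4.2 and Proposition 4.4). The rates and the procedures are those of [17]. Our contribution is the proof, which rests on the fact that the rate has the form $e^{Ch_k/n}-1$ in every regime.

1. **Lower bounds.** The argument of [17] compares a hypergeometric overlap with a binomial one, proves a binomial tail bound, and then treats two regimes and two ranges of overlaps. Known variance requires a separate determinant computation. We bound the second moment by a binomial generating function in one step, and obtain known variance by the triangle inequality.

2. **Upper bounds.** In [17] these are proved in a technical appendix, and the prediction bound rests on a new tail inequality for Wishart matrices. We bound a moment of order $n/10$ of $1+\mathrm{loss}/C$ and apply Jensen's inequality, so there are no bad events to integrate over. The noise and the design are both controlled by the angle between a Gaussian vector and a subspace.

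Several ingredients are borrowed. The second moment method is Ingster's (see [2, 9]). The variance-matched null and identity (7.1) come from [18, 17], and the reduction of prediction to two mixtures comes from [17]. The convexity inequality of Section 7 also appears in [17], where it is applied only to large overlaps. Block priors are standard, for instance in superposition coding [10]. Summing an exponential moment of the loss over models goes back to Barron and Cover [5]. In Lemma 9.2 we combine the random test vector of [7, 13] with the leverage of an additional observation, which Mourtada [11] uses to express the least-squares risk.

Among related results, Giraud [8] and Verzelen [15] treat prediction for $k\log p\lesssim n$, Baraud et al. [3] treat fixed designs, and Carpentier et al. [6] treat testing for $h_k\lesssim n$. Channel capacity gives another route to estimation lower bounds [1]. Reeves et al. [12] find the sharp asymptotic threshold for binary signals at high signal-to-noise ratio by a conditional second moment method. Negative moments of the smallest sample eigenvalue are bounded by a PAC-Bayesian argument in [11] and by nets in [14]. Our proofs do not invoke any of these results.

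### 1.4. Organization of the paper

Section 2 fixes the notation and Section 3 summarizes the rates. The theorems are stated in Sections 4 and 5 and discussed in Section 6. Sections 7 and 8 prove the lower and upper bounds. The two lemmas needed for the upper bounds are in Section 9.

## 2. Notations and preliminaries

We write $\|\cdot\|$ for the Euclidean norm and $\|\theta\|_\Sigma^2=\theta^T\Sigma\theta$. For a fixed design we set $\Sigma=\mathbf X^T\mathbf X/n$, so that the same formulas serve both designs. The matrix $\Sigma$ may be singular. The *standard* Gaussian design has $\Sigma=I_p$.

The law of $(\mathbf Y,\mathbf X)$ is $\mathbb P_{\theta_0,\sigma}$, and $\mathrm{TV}(P,Q)=\sup_E|P(E)-Q(E)|$. For $m\subset\{1,\dots,p\}$, $V_m$ is the span of the columns of $\mathbf X$ indexed by $m$. The orthogonal projection onto a subspace $V$ is $\Pi_V$, and for $z\notin V$ we put
$$B_V(z)=\frac{\|z\|^2}{\|z-\Pi_Vz\|^2}\ \ge 1 .$$

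The sequence $h_k$ increases for $1\le k\le p$, and
$$k\le h_k,\qquad \binom pk\le e^{h_k},\qquad p\le e^{h_k}.\tag{2.1}$$
We also have $h_k\ge\frac23k\log p$ if $k\le p^{1/3}$, and $h_k\le 2k\log p$ if $p\ge3$. The function $\psi(x)=e^x-1$ satisfies
$$xe^{x/2}\le\psi(x)\le xe^x\qquad(x\ge0).\tag{2.2}$$
Finally, $q=\lfloor n/10\rfloor$. For $n\ge10$ we have $n/20\le q\le n/10$.

## 3. Main results

### 3.1. Definitions

For a given design, the minimax prediction risk is
$$\mathcal R[k]=\inf_{\widehat\theta}\ \sup_{\theta_0\in\Theta[k,p]}\mathbb E_{\theta_0,\sigma}\|\widehat\theta-\theta_0\|_\Sigma^2/\sigma^2 .$$

Fix $\alpha,\delta\in(0,1)$. The separation distance $\rho[\Phi,k]$ of a level-$\alpha$ test $\Phi$ is the infimum of the $\rho>0$ such that $\Phi$ rejects with probability at least $1-\delta$ whenever $\theta_0\in\Theta[k,p]$ and $\|\theta_0\|_\Sigma\ge\rho\sigma$. Its infimum over level-$\alpha$ tests is $\rho^*[k]$.

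In these definitions $\sigma$ is known, and by rescaling $\mathcal R[k]$ and $\rho^*[k]$ do not depend on it. When the level and the power are required for all $\sigma>0$, we write $\rho_U[\Phi,k]$ and $\rho_U^*[k]$.

### 3.2. Results

The table gives the orders of magnitude for the standard Gaussian design. The constant $C$ differs between the lower and upper bounds, as in [17].

| Problem | Order of magnitude | Statement |
|---|---|---|
| Testing, known $\sigma$ | $(h_k/n)\wedge n^{-1/2}$ | Theorem 4.1 |
| Testing, unknown $\sigma$ | $\psi(Ch_k/n)$ | Theorem 4.2 |
| Prediction | $\psi(Ch_k/n)$ | Theorem 5.1 |

The last two lines form the elbow theorem. By (2.2), each bound in terms of $\psi$ yields a bound of the form $C_1(h_k/n)\exp(C_2h_k/n)$, which is how [17] states them.

## 4. Hypothesis testing

Throughout this section, $p\ge n\ge10$ and $\alpha+\delta\le53\%$. The condition $n\ge 8\log(2/\delta)$ of [17] implies $n\ge10$. The tests $T^*_\alpha$ and $T_\alpha$ are recalled in Section 8. Neither uses $k$, and $T_\alpha$ does not use $\sigma$.

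### 4.1. Known variance

**Theorem 4.1.** *Let $1\le k\le p$ and $r_k=(k\log(p)/n)\wedge n^{-1/2}$.*

1. *If $p\ge n^2$, then $\rho^*[k]^2\ge r_k/80$ for the standard Gaussian design, and $\rho^*[k]^2\ge r_k/800$ for some fixed design.*
2. *For every Gaussian or fixed design, $\rho[T^*_\alpha,k]^2\le C(\alpha,\delta)\,r_k$.*

### 4.2. Unknown variance

**Theorem 4.2.**

1. *Let $1\le k\le p^{1/3}$. For the standard Gaussian design,*
$$\rho^*_U[k]^2\ \ge\ \psi\Big(\frac{h_k}{40n}\Big).$$
*One tenth of this bound holds for some fixed design.*
2. *Let $1\le k\le n/2$. For every Gaussian or fixed design,*
$$\rho_U[T_\alpha,k]^2\ \le\ \frac5\delta\,\psi\Big(\frac{60h_k+10\log(2/(\alpha\delta))}{n}\Big).$$

**Remark 4.1.** Since $h_k\ge1$, the argument of $\psi$ in the upper bound is at most $C(\alpha,\delta)h_k/n$. In the lower bound, $h_k\ge\frac23k\log p$. Theorem 4.3 and Proposition 4.4 of [17] therefore follow from (2.2).

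## 5. Prediction

The estimator $\widetilde\theta^V$ of [17] is recalled in Section 8.3. It uses neither $k$, $\sigma$ nor $\Sigma$. Its penalty contains a numerical constant $K$, which we take to be at least $140$.

**Theorem 5.1.**

1. *Let $n\ge1$ and $1\le k\le p^{1/3}$. For the standard Gaussian design,*
$$\mathcal R[k]\ \ge\ \frac18\,\psi\Big(\frac{h_k}{40n}\Big).$$
2. *Let $n\ge10$ and $1\le k\le p\wedge\lfloor(n-1)/4\rfloor$. For every Gaussian or fixed design, every $\sigma>0$ and every $\theta_0\in\Theta[k,p]$,*
$$\mathbb E_{\theta_0,\sigma}\|\widetilde\theta^V-\theta_0\|_\Sigma^2\ \le\ 131\,\sigma^2\,\psi\Big(\frac{(K+100)h_k}{n}\Big).$$

**Remark 5.1.** By (2.2), this contains Proposition 5.1 and Theorem 5.2 of [17]. Markov's inequality applied to (8.3) below also gives a deviation bound. For every $x>0$, with probability at least $1-e^{-x}$,
$$\|\widetilde\theta^V-\theta_0\|_\Sigma^2\le131\,\sigma^2\,\psi\big([(K+100)h_k+20x]/n\big).$$

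## 6. Discussion

Both sides of the proof estimate the same kind of quantity. A squared signal-to-noise ratio $\rho^2$ goes undetected when $(1+\rho^2)^n\le e^{ch_k}$. The estimator keeps the mean of $(1+\mathrm{loss}/C)^{q}$ below $e^{C'h_k}$, with $q$ proportional to $n$. The elbow is then the passage of $\psi$ from linear to exponential growth.

We have not optimized the constants, and we do not revisit the results of [17] on inverse problems and support estimation.

## 7. Proofs of the minimax lower bounds

### 7.1. An undetectable mixture

Let $k\le p^{1/3}$, $\rho>0$ and $s^2=(1+\rho^2)^{-1}$. Take $k$ disjoint blocks of $M=\lfloor p/k\rfloor$ coordinates. Choose one coordinate uniformly and independently in each block, give it the value $\rho s/\sqrt k$, and set all other coordinates to zero.

Let $\mu$ be the law of the resulting vector $\theta$. Then $\theta\in\Theta[k,p]$ and $\|\theta\|^2=\rho^2s^2=1-s^2$. For the standard Gaussian design, put $\mathbb Q=\int\mathbb P_{\theta,s}\,d\mu(\theta)$.

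**Lemma 7.1.** *If $\rho^2\le\psi(h_k/(40n))$, then $\mathrm{TV}(\mathbb Q,\mathbb P_{0,1})\le1/4$.*

*Proof.* Let $\varphi_s$ be the $\mathcal N(0,s^2)$ density. For one observation $(y,x)$, the likelihood ratio of $\mathbb P_{\theta,s}$ to $\mathbb P_{0,1}$ is $\ell_\theta=\varphi_s(y-x\theta)/\varphi_1(y)$.

Take $\theta,\theta'$ in the support of $\mu$, and let $c=\langle\theta,\theta'\rangle\in[0,1)$. The mean of $\varphi_s(y-x\theta)\varphi_s(y-x\theta')$ over $x$ is the density at $(y,y)$ of $(x\theta+sg,\ x\theta'+sg')$, where $g,g'$ are independent standard normal variables. This pair is centered Gaussian with unit variances and covariance $c$. Hence
$$\mathbb E_{0,1}[\ell_\theta\ell_{\theta'}]=\int\frac{e^{-y^2/(1+c)}}{2\pi\sqrt{1-c^2}}\,\frac{dy}{\varphi_1(y)}=\frac1{1-c}.\tag{7.1}$$

If $\theta,\theta'$ are independent draws from $\mu$, then $c=(1-s^2)Z/k$ with $Z\sim\mathrm{Bin}(k,1/M)$. By convexity, $s^{2t}\le1-(1-s^2)t$ for $t\in[0,1]$. So $L=d\mathbb Q/d\mathbb P_{0,1}$ satisfies
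$$\mathbb E_{0,1}L^2=\mathbb E(1-c)^{-n}\le\mathbb E(1+\rho^2)^{nZ/k}=\Big(1+\frac{(1+\rho^2)^{n/k}-1}{M}\Big)^k .$$
Since $ep\le(1+p^{1/3})^4$, the assumption on $\rho$ gives
$$(1+\rho^2)^{n/k}\le(ep)^{1/40}\le(1+p^{1/3})^{1/10}\le1+p^{1/3}/10.$$
Moreover $M\ge p/(2k)\ge kp^{1/3}/2$. Thus $\mathbb E_{0,1}L^2\le e^{1/5}<5/4$, and
$$\mathrm{TV}(\mathbb Q,\mathbb P_{0,1})\le\tfrac12\big(\mathbb E_{0,1}L^2-1\big)^{1/2}\le\tfrac14.\qquad\square$$

### 7.2. Proof of the lower bound in Theorem 4.2

Take $\rho^2=\psi(h_k/(40n))$. A test of level $\alpha$ for all variances rejects under $\mathbb Q$ with probability at most $\alpha+1/4<1-\delta$. Its power is therefore less than $1-\delta$ at some $(\theta,s)$ with $\|\theta\|=\rho s$. This proves the bound for the standard Gaussian design.

To pass to a fixed design, let $P=\mathbb P_{0,1}$. We only use that $\mathrm{TV}(\mathbb Q,P)\le5/16$. Let $t(\mathbf X)$ be the total variation distance between $\mathbb Q$ and $P$ conditionally on $\mathbf X$, and let
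$$w(\mathbf X)=\mu\{\theta:\|\mathbf X\theta\|^2<n\|\theta\|^2/10\}.$$
The design has the same law under $\mathbb Q$ and $P$, so $\mathbb E\,t(\mathbf X)\le5/16$. Markov's inequality for $1/\chi^2_n$ gives $\mathbb E\,w(\mathbf X)\le n/(10(n-2))\le1/8$. Hence some $\mathbf X$ satisfies $t(\mathbf X)+w(\mathbf X)\le7/16$.

For this design, a level-$\alpha$ test with separation distance below $\rho/\sqrt{10}$ would give $1-\delta-w(\mathbf X)\le\alpha+t(\mathbf X)$. This forces $\alpha+\delta\ge9/16>53\%$, a contradiction. $\square$

### 7.3. Proof of the lower bound in Theorem 5.1

Keep the same $\rho$, and take $\sigma=s$. Let $\mathbb Q^-$ be the mixture obtained by replacing $\theta$ with $-\theta$. The map $\mathbf Y\mapsto-\mathbf Y$ sends $\mathbb Q$ to $\mathbb Q^-$ and preserves $\mathbb P_{0,1}$. Hence $\mathrm{TV}(\mathbb Q,\mathbb Q^-)\le1/2$.

The vectors in the support $\Theta_+$ of $\mu$ have non-negative coordinates, so $\Theta_+$ and $-\Theta_+$ are at distance at least $\sqrt2\rho s$. Given an estimator $\widehat\theta$, let $E=\{\mathrm{dist}(\widehat\theta,\Theta_+)<\rho s/\sqrt2\}$. The loss $\|\widehat\theta-\theta_0\|^2/s^2$ is at least $\rho^2/2$ on $E^c$ if $\theta_0\in\Theta_+$, and on $E$ if $\theta_0\in-\Theta_+$. Twice the maximal risk is therefore at least
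$$\frac{\rho^2}2\big[\mathbb Q(E^c)+\mathbb Q^-(E)\big]\ge\frac{\rho^2}4.\qquad\square$$

### 7.4. Proof of the lower bound in Theorem 4.1

Apply Lemma 7.1 with sparsity $k'=k\wedge\lfloor p^{1/3}\rfloor$ and
$$\rho^2=\frac{h_{k'}}{40n}\wedge\frac1{6\sqrt n}.$$
If $k'=k$, then $h_{k'}\ge\frac23k\log p$. Otherwise $h_{k'}\ge p^{1/3}/2\ge\sqrt n/2$. In both cases $\rho^2\ge r_k/80$.

The Kullback divergence of $\mathbb P_{0,1}$ from $\mathbb P_{0,s}$ is $\frac n2[\rho^2-\log(1+\rho^2)]\le n\rho^4/4$. Pinsker's inequality gives $\mathrm{TV}(\mathbb P_{0,1},\mathbb P_{0,s})\le1/16$, and so $\mathrm{TV}(\mathbb Q,\mathbb P_{0,s})\le5/16$. Both hypotheses now have noise level $s$. The two arguments of Section 7.2 apply with $P=\mathbb P_{0,s}$ and with $5/16$ in place of $1/4$. $\square$

## 8. Procedures and proofs of the minimax upper bounds

By rescaling we take $\sigma=1$ in the proofs. We fix a set $m_0$ of size $k$ that contains the support of $\theta_0$.

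For the tests, write $v=\mathbf X\theta_0$ and $\rho=\|\theta_0\|_\Sigma>0$. The variable $\|v\|^2$ equals $n\rho^2$ in fixed design and has the law of $\rho^2\chi^2_n$ in Gaussian design. In both cases
$$\mathbb E\|v\|^{-2}\le\frac1{(n-2)\rho^2}.\tag{8.1}$$

### 8.1. Known variance: test $T^*_\alpha$

**Definition 8.1** ([2, 17]). Let $k^*$ be the smallest $j$ with $h_j\ge\sqrt n$. The test $T^*_\alpha$ rejects if either of the following holds:

- $\|\mathbf Y\|^2/\sigma^2$ exceeds the upper $\alpha/2$ quantile of $\chi^2_n$;
- for some $m$ of size $1\le j<k^*$, $\|\Pi_{V_m}\mathbf Y\|^2/\sigma^2$ exceeds the upper $\alpha/(2k^*\binom pj)$ quantile of $\chi^2_j$.

*Proof of the upper bound in Theorem 4.1.* The level is at most $\alpha$ by the union bound. By Chebyshev's inequality, the first threshold is at most $n+2\sqrt{n/\alpha}$. By (2.1) and $\mathbb Ee^{\chi^2_j/4}=2^{j/2}$, the second is at most $12h_j+4\log(2/\alpha)$.

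The variable $g=\langle\epsilon,v\rangle/\|v\|$ is standard normal. For any subspace $V$ containing $v$,
$$\|\Pi_V\mathbf Y\|^2=\|\Pi_V\epsilon\|^2+2g\|v\|+\|v\|^2\ge\|\Pi_V\epsilon\|^2+\|v\|^2/2-2g^2 .$$
By Markov's and Chebyshev's inequalities and (8.1), with probability at least $1-\delta$,
$$g^2\le3/\delta,\qquad\|v\|^2\ge\delta(n-2)\rho^2/3,\qquad\|\epsilon\|^2\ge n-\sqrt{6n/\delta}.$$
If $k<k^*$, take $V=V_{m_0}$. If $k\ge k^*$, take $V=\mathbb R^n$. In both cases the test rejects on this event as soon as $n\rho^2\ge C(\alpha,\delta)(h_k\wedge\sqrt n)$. $\square$

### 8.2. Unknown variance: test $T_\alpha$

**Definition 8.2** ([4, 17]). For each $m$ of size $1\le j\le n/2$, perform the Fisher test of $\theta_0=0$ in the model $V_m$ at level $\alpha_j=\alpha/(\lfloor n/2\rfloor\binom pj)$. The test $T_\alpha$ rejects if one of these tests does.

The Fisher statistic is an increasing function of $B_{V_m}(\mathbf Y)$. So the test indexed by $m$ rejects when $B_{V_m}(\mathbf Y)>b_m$, where $b_m$ is the upper $\alpha_j$ quantile of $B_{V_m}(\epsilon)$ given $\mathbf X$.

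*Proof of the upper bound in Theorem 4.2.* The level is at most $\alpha$ by the union bound. Write $B=B_{V_{m_0}}$. Lemma 9.1(b), Markov's inequality and (2.1) give
$$b_{m_0}^{2q}\le e^{2k}/\alpha_k\le e^{4h_k}/\alpha .$$
The vectors $\mathbf Y=\epsilon+v$ and $\epsilon$ are at the same distance from $V_{m_0}$. Lemma 9.1(a) therefore yields
$$1+\frac{\|v\|^2}{2\|\epsilon\|^2}\le B(\epsilon)^2\,\frac{\|\mathbf Y\|^2}{\|\epsilon\|^2}=B(\epsilon)\,B(\mathbf Y).$$
By (8.1), $\mathbb E[\|\epsilon\|^2/\|v\|^2]\le5/(4\rho^2)$. Two applications of Markov's inequality show that, with probability at least $1-\delta$,
$$\frac{\|v\|^2}{2\|\epsilon\|^2}\ge\frac{\delta\rho^2}5\qquad\text{and}\qquad B(\epsilon)^{2q}\le\frac{2e^{2k}}\delta .$$
On this event, the test can accept only if
$$1+\frac{\delta\rho^2}5\le\Big(\frac{2e^{6h_k}}{\alpha\delta}\Big)^{1/(2q)}.$$
Since $1/(2q)\le10/n$, the result follows. $\square$

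### 8.3. The estimator $\widetilde\theta^V$

**Definition 8.3** ([17]). Let $\widehat\theta_j$ minimize $\|\mathbf Y-\mathbf X\theta\|^2$ over $\Theta[j,p]$, and let $\mathrm{pen}(j)=Kh_j/n$. Choose $\widehat k$ to minimize
$$\log\|\mathbf Y-\mathbf X\widehat\theta_j\|^2+\mathrm{pen}(j)\qquad\text{over }1\le j\le p\wedge\lfloor(n-1)/4\rfloor,$$
and set $\widetilde\theta^V=\widehat\theta_{\widehat k}$. Ties may be broken in any measurable way.

*Proof of the upper bound in Theorem 5.1.* For a non-empty set $S$ of size at most $n/2$, let $\Lambda_S$ be given by Lemma 9.2, and put
$$A_S=2\|\epsilon\|^2\Lambda_S/131,\qquad B_S=B_{V_S}(\epsilon).$$
We have $\mathbb E\|\epsilon\|^{2q}=\prod_{i=0}^{q-1}(n+2i)\le(24q)^q\le(24e)^q\,q!$ and $48e<131$. Hence $\mathbb EA_S^q\le e^{2|S|}$. Since $A_S$ is a function of $(\mathbf X,\|\epsilon\|)$, Lemma 9.1(b) gives
$$\mathbb E\big[(1\vee A_S)^qB_S^{2q}\big]\le(1+e^{2|S|})\,e^{2|S|}\le e^{5|S|}.\tag{8.2}$$

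Let $u=\theta_0-\widetilde\theta^V$. This vector is supported in $S=m_0\cup\widehat m$ for some set $\widehat m$ of size $\widehat k$, and $|S|\le n/2$. By the definition of $\widehat k$,
$$\|\epsilon+\mathbf Xu\|^2\le e^{\mathrm{pen}(k)-\mathrm{pen}(\widehat k)}\,\|\epsilon\|^2 .$$
Applying Lemma 9.2 and then Lemma 9.1(a), we get
$$1+\frac{\|u\|_\Sigma^2}{131}\le(1\vee A_S)\Big(1+\frac{\|\mathbf Xu\|^2}{2\|\epsilon\|^2}\Big)\le(1\vee A_S)\,B_S^2\,e^{\mathrm{pen}(k)-\mathrm{pen}(\widehat k)}.$$

Raise this to the power $q$, and bound the right-hand side by its sum over all possible values of $\widehat m$. Since $K\ge140$, we have $q\,\mathrm{pen}(j)\ge7h_j$. By (8.2) and (2.1),
$$\mathbb E\Big(1+\frac{\|u\|_\Sigma^2}{131}\Big)^q\le e^{q\,\mathrm{pen}(k)+5k}\sum_{j=1}^p\binom pje^{5j-7h_j}\le e^{q(K+100)h_k/n}.\tag{8.3}$$
In the last step, the sum is at most $\sum_{j\ge1}e^{-j}<1$, and $5k\le100qh_k/n$. Jensen's inequality now gives
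$$1+\mathbb E\|u\|_\Sigma^2/131\le e^{(K+100)h_k/n}.\qquad\square$$

## 9. Moment inequalities

In this section $n\ge10$.

**Lemma 9.1 (Angles).** *Let $N\ge n$, and let $V\subset\mathbb R^N$ be a subspace of dimension $d\le n/2$.*

*(a) For all $z\notin V$ and $v\in V$,*
$$\|z\|^2+\|v\|^2/2\le B_V(z)^2\,\|z+v\|^2 .$$

*(b) If $z\sim\mathcal N(0,I_N)$, then $B_V(z)$ is independent of $\|z\|$, and $\mathbb EB_V(z)^{2q}\le e^{2d}$.*

*Proof.* Write $B=B_V(z)$, $a=\Pi_Vz$ and $b=z-a$.

(a) We have $\|z+v\|^2=\|b\|^2+\|a+v\|^2$ and $\|v\|^2/2\le\|a\|^2+\|a+v\|^2$. Also $\|a\|^2=(B-1)\|b\|^2\le(B-1)\|z+v\|^2$. Therefore
$$\|z\|^2+\|v\|^2/2\le\|z+v\|^2+2\|a\|^2\le(2B-1)\|z+v\|^2\le B^2\|z+v\|^2 .$$

(b) The variable $B$ depends only on the direction of $z$, so it is independent of $\|z\|$. Recall that $\mathbb E(\chi^2_\nu)^{-j}=\prod_{i=1}^j(\nu-2i)^{-1}$ for $\nu>2j$. Since $\|b\|^{-2}=B\|z\|^{-2}$ and $N-d-4q\ge q$,
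$$\mathbb EB^{2q}=\frac{\mathbb E\|b\|^{-4q}}{\mathbb E\|z\|^{-4q}}=\prod_{i=1}^{2q}\Big(1+\frac d{N-d-2i}\Big)\le\Big(1+\frac dq\Big)^{2q}\le e^{2d}.\qquad\square$$

**Lemma 9.2 (Empirical and population norms).** *Let $|S|\le n/2$. For any Gaussian or fixed design, there is a function $\Lambda_S\ge0$ of $\mathbf X$ with $\mathbb E\Lambda_S^q\le e^{2|S|}/q!$ such that, almost surely,*
$$\|u\|_\Sigma^2\le\Lambda_S\|\mathbf Xu\|^2\qquad\text{for all }u\text{ supported in }S.$$

*Proof.* For a fixed design, take $\Lambda_S=1/n$.

For a Gaussian design, append to $\mathbf X$ an independent row $X'\sim\mathcal N(0,\Sigma)$, and call the resulting matrix $\overline{\mathbf X}$. Let $\overline V\subset\mathbb R^{n+1}$ be the span of its columns indexed by $S$. Let $e_{n+1}$ be the last basis vector, and put $\overline B=B_{\overline V}(e_{n+1})$.

The law of $\overline V$ is rotation invariant. So $\overline B$ has the law of $B_{\overline V}(z)$ for an independent $z\sim\mathcal N(0,I_{n+1})$, and Lemma 9.1(b) gives $\mathbb E\overline B^{\,q}\le e^{2|S|}$.

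Let $u$ be supported in $S$. If $X'u\ne0$, the vector $\overline{\mathbf X}u/(X'u)$ lies in $\overline V$ and has last coordinate $1$. Its distance to $e_{n+1}$ is thus $\|\mathbf Xu\|/|X'u|$. It follows that
$$(X'u)^2\le\overline B\,\|\mathbf Xu\|^2,$$
which is also true when $X'u=0$. Raise this to the power $q$ and integrate over $X'$:
$$q!\,\|u\|_\Sigma^{2q}\le(2q-1)!!\,\|u\|_\Sigma^{2q}=\mathbb E(X'u)^{2q}\le\mathbb E\big[\overline B^{\,q}\mid\mathbf X\big]\,\|\mathbf Xu\|^{2q}.$$
The lemma follows with $\Lambda_S^q=\mathbb E[\overline B^{\,q}\mid\mathbf X]/q!$. $\square$
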